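\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{cor}{Corollary}
\newtheorem*{thmA}{Theorem A}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\widehat{\mathbb{C}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\overline{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf On the total curvature of a complete non-orientable minimal surface of given genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If a complete non-orientable minimal surface of genus $k$ in $\R^3$ has finite total absolute curvature, this curvature equals $2\pi(k+2j)$ for an integer $j\ge1$. We prove that in every genus all the values with $j\geq 2$ are attained by surfaces with one end. In particular, the least total absolute curvature in genus $k$ is either $2\pi(k+2)$ or $2\pi(k+4)$.
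\end{abstract}

\section{Introduction}\label{sec:intro}

Complete minimal surfaces of finite total curvature in $\R^3$ are described by meromorphic data on compact Riemann surfaces, and their curvature is closely tied to their topology. A basic problem is to decide which values of the total curvature occur for a given topology. Here we study it for non-orientable surfaces, always immersed without branch points. Such a surface is a connected sum of $k\ge1$ projective planes with finitely many points removed. The number $k$ is the {\it genus}, and the removed points are the {\it ends}. If the ends have multiplicities $m_1,\dots,m_s$, the Jorge--Meeks formula says that the total absolute curvature is $2\pi d$, where
\begin{equation}\label{eq:JM}
d=k-2+\sum_{i=1}^s(m_i+1).
\end{equation}
There are two classical restrictions on $d$ (see \cite{Me,Ma} and \cite[\S 4.2]{FS}), namely
\begin{equation}\label{eq:restrictions}
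d\equiv k \pmod 2,\qquad d\ge k+2.
\end{equation}
Equality holds exactly when there is one end, of multiplicity three.

The least total curvature is known in two neighbouring situations. The first is the orientable case. Chen and Gackstatter \cite{CG} added one and two handles to Enneper's surface without changing its end, and Sato \cite{Sa} and Weber and Wolf \cite{WW} added any number of handles. These surfaces have the least total curvature allowed by their genus. They have two planes of symmetry, which make the period problem a problem in real variables.

The second is the non-orientable case in low genus. The bound \eqref{eq:restrictions} is attained for $k=1$ by the M\"obius strip of Meeks \cite{Me}, and for $k=2$ by the Klein bottle of L\'opez \cite{Lo}. M\"obius strips with larger values of $d$ were found by de Oliveira \cite{Ol}. L\'opez and Mart\'in asked whether the bound is attained in every genus (\cite{LM1,Ma}, see also \cite[\S 4.2]{FS}).

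We show that, in every genus, each value permitted by \eqref{eq:restrictions} occurs, with at most one exception.

\begin{thmA}
For every $k\ge1$ and every odd $m\ge5$ there is a complete non-orientable minimal surface in $\R^3$ of genus $k$, with one end of multiplicity $m$, and with total absolute curvature $2\pi(k+m-1)$.
\end{thmA}

Together with \eqref{eq:restrictions} this gives the following.

\begin{cor}
The least total absolute curvature of a complete non-orientable minimal surface of genus $k$ in $\R^3$ is $2\pi(k+2)$ or $2\pi(k+4)$. The finite values attained in genus $k$ are this least value plus the non-negative integer multiples of $4\pi$.
\end{cor}

The closest earlier work is that of L\'opez and Mart\'in \cite{LM1,LM2}, who constructed one-ended examples of arbitrary genus. Their surfaces are highly symmetric, and the multiplicity of the end grows with the genus. The general existence theorems of Ross \cite{Ro} and of Alarc\'on and L\'opez \cite{AL} do not aim at small total curvature. To our knowledge, no upper bound of the form $2\pi k+O(1)$ was known. Theorem A does not decide whether $2\pi(k+2)$ is attained, so it stops one admissible value short of a full answer to the question of L\'opez and Mart\'in.

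The proof inserts a small Chen--Gackstatter surface at a branch point of a minimal M\"obius strip or Klein bottle. Solving a period problem near a degenerate limit is a strategy familiar from the work of Traizet \cite{Tr}. In our case the insertion destroys the two planes of symmetry, and the main point is to show that the Chen--Gackstatter period problem stays solvable without them.

In \S\ref{sec:preli} we recall the Weierstrass representation and describe the data we use. In \S\ref{sec:admissible} we define admissible families of branched data and find them in genus one and two. In \S\ref{sec:construction} we add the handles and prove Theorem A. The degree computation on which this rests is in the Appendix.

\section{Preliminaries}\label{sec:preli}

We identify $\R^3$ with $\C\times\R$. Let $\M$ be a compact connected Riemann surface, $E\subset\M$ a finite set, and $M=\M\setminus E$. Given a non-constant meromorphic function $g$ and a meromorphic $1$-form $\theta$ on $\M$, put
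\begin{equation}\label{eq:W}
\omega=g\theta,\qquad \eta=\theta/g,\qquad dX=(\overline\eta-\omega,\ 2\re\theta).
\end{equation}
We use the Weierstrass representation in the following form (see \cite{Me,Ma}).

\begin{pro}\label{pro:W}
Suppose that
\begin{enumerate}[label=(\alph*)]
\item an antiholomorphic involution $I$ of $\M$ preserves $E$ and satisfies $g\circ I=-1/\overline g$ and $I^*\theta=\overline\theta$;
\item $\omega$ and $\eta$ are holomorphic and have no common zero on $M$, and at each point of $E$ at least one of them has a pole;
\item the closed form $dX$ has no periods on $M$.
\end{enumerate}
Then a primitive $X$ of $dX$ induces a complete minimal immersion of the non-orientable surface $M/I$, with total absolute curvature $2\pi\deg g$.
\end{pro}

If $\M$ has genus $k-1$, then $M/I$ has genus $k$. An end has multiplicity $m$ when the larger of the pole orders of $\omega$ and $\eta$ there is $m+1$. The unit normal is $(2g,|g|^2-1)/(1+|g|^2)$. Condition (a) gives $I^*\omega=-\overline\eta$, so $I^*dX=dX$ and
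\begin{equation}\label{eq:period}
\int_\gamma(\overline\eta-\omega)=-\int_{\gamma+I\gamma}\omega
\end{equation}
for every cycle $\gamma$.

All our data are hyperelliptic. Let $\sigma$ be an antiholomorphic involution of $\CC$, and write $f^*=\overline{f\circ\sigma}$ for a rational function $f$. A {\it symmetric pair} $(R,\theta)$ consists of a rational function $R$ that is not a square and a non-zero rational $1$-form $\theta$, such that
\[
RR^*=1,\qquad \sigma^*\theta=\overline\theta .
\]
We take for $\M$ the Riemann surface of $g^2=R(z)$ and pull $\theta$ back to it. It carries the commuting involutions
\[
I(z,g)=(\sigma z,-1/\overline g),\qquad \iota(z,g)=(z,-g),
\]
and $I$ satisfies the two identities in (a). The first component of $dX$ is odd under $\iota$ and the second is even.

If $L$ and $f$ are non-zero rational functions, then
\begin{equation}\label{eq:modify}
\left(R\,\frac{L^2f}{(L^2f)^*},\ LL^*\theta\right)
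\end{equation}
is again a symmetric pair, provided its first entry is not a square. For $f=1$ the surface and the involutions do not change, and $\omega,\eta$ are replaced by $L^2\omega$ and $(L^*)^2\eta$.

\section{Definition of an admissible family}\label{sec:admissible}

Informally, an admissible family contains a minimal surface with one branch point, around which the surface winds three times, and its period problem remains solvable after small perturbations.

Let $E$ be invariant under $I$ and $\iota$. We denote by $V$ the real vector space of classes in $H^1(M;\C\times\R)$ that are invariant under $I$, and whose first and second components are respectively odd and even under $\iota$. Thus $[dX]\in V$ whenever $\omega$ and $\eta$ are holomorphic on $M$.

We consider continuous families of symmetric pairs, parametrized by a closed Euclidean ball $\Lambda$, in which the distinct zeros and poles of $R$ and $\theta$ move without colliding. The spaces $V$ for different parameters are then canonically identified.

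\begin{defn}\label{def:admissible}
Such a family is admissible of type $(k,m)$ if the following conditions hold.
\begin{enumerate}[label=(\alph*)]
\item The genus of $\M$ is $k-1$. The set $E$ of points over the poles of $\theta$ consists of two points exchanged by $I$. At each of them the larger of the pole orders of $\omega$ and $\eta$ is $m+1$.
\item There is a point $c\in\CC$, depending continuously on the parameter, with $\sigma c\neq c$, at which $R$ and $\theta$ both have a simple zero.
\item The forms $\omega$ and $\eta$ are holomorphic on $M$, and have no common zero except over $c$ and $\sigma c$.
\item We have $\dim\Lambda=\dim V$, and the map $\Pi:\Lambda\to V$ given by $[dX]$ has no zero on $\partial\Lambda$ and has non-zero Brouwer degree at $0$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:mobius}
There is an admissible family of type $(1,5)$.
\end{lem}

\begin{proof}
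Let $\sigma z=\overline z$, and for $a\notin\R\cup\{\pm i\}$ put
\[
R=\left(\frac{z-a}{z-\overline a}\right)^2\frac{z-i}{z+i},\qquad
\theta=(z-a)(z-\overline a)(z^2+1)\,dz .
\]
Then $\M$ is a sphere, $E$ consists of the two points $(\infty,\pm1)$, and
\[
\omega=(z-a)^2(z-i)\sqrt{z^2+1}\,dz,\qquad \eta=(z-\overline a)^2(z+i)\sqrt{z^2+1}\,dz .
\]
Conditions (a), (b) and (c) hold with $m=5$ and $c=i$.

The homology of $M$ is generated by a loop $\gamma$ around one point of $E$, and $I\gamma=\gamma$, $\iota\gamma=-\gamma$ in homology. So $V=\C$, and by \eqref{eq:period} the map $\Pi$ is a non-zero constant times the residue of $\omega$. From $\sqrt{z^2+1}=z+\frac1{2z}-\frac1{8z^3}+\cdots$ we find that $\Pi$ is a non-zero constant times $4a^2+2ia-1$. We take for $\Lambda$ a small disc around the simple root $a=(\sqrt3-i)/4$.
\end{proof}

\begin{lem}\label{lem:klein}
There is an admissible family of type $(2,5)$.
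\end{lem}

\begin{proof}
We work on the tori used in \cite{Lo}, with different data. Let $\sigma z=-1/\overline z$. For $0<r<1$ and $a\in\C\setminus\{0,r,-1/r\}$ put
\[
R=z\left(\frac{z-a}{1+\overline az}\right)^2\frac{z-r}{1+rz},\qquad
\theta=i\,\frac{(z-a)(1+\overline az)(z-r)(1+rz)}{z^3}\,dz .
\]
A factor $f=(z-a)/(1+\overline az)$ satisfies $ff^*=-1$, and $R$ is a product of four such factors. The function $(z-a)(1+\overline az)/z$ is fixed by $*$, and $\sigma^*(i\,dz/z)=\overline{i\,dz/z}$. Hence $(R,\theta)$ is a symmetric pair. The surface $\M$ is the torus $y^2=z(z-r)(1+rz)$, and
\[
g=\frac{z-a}{1+\overline az}\,\frac{y}{1+rz},\qquad
\omega=i\,\frac{(z-a)^2(z-r)\,y}{z^3}\,dz,\qquad y\circ I=\overline y/\overline z^{\,2}.
\]
The set $E$ lies over $0$ and $\infty$. Over $0$, the forms $\omega$ and $\eta$ have poles of orders $4$ and $6$. Conditions (a), (b) and (c) hold with $m=5$ and $c=r$.

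We first identify $\Pi$. The $\iota$-even classes on $M$ are the multiples of $d\arg z$, which is $I$-invariant. The residue of $\theta$ at $z=0$ is $iF$, where
\[
F=(1-|a|^2)(1-r^2)-2r\re a,
\]
so the second component of $\Pi$ is a non-zero constant times $F$.

The $\iota$-odd classes vanish on small loops around $E$, so they come from $\M$. Since $I^*(dz/y)=\overline{dz/y}$, the $I$-invariant cycles of $\M$ are those on which $dz/y$ has a real period. They are spanned by the cycle around $[-1/r,0]$. Thus $V=\C\times\R$. Put $b=ar$ and substitute $z=-u/r$ in \eqref{eq:period}. Up to a continuous non-zero factor depending on $r$, the first component of $\Pi$ is
\[
Q=T_2+2bT_1+b^2T_0,\qquad T_j=\int_0^1u^{j-5/2}(u+r^2)^{3/2}(1-u)^{1/2}\,du .
\]
Here a divergent integral means half the integral along a loop around $[0,1]$. With this convention there are no boundary terms in integration by parts, and Beta integrals take their analytically continued values.

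Next we estimate the $T_j$. Differentiating $u^{-3/2}(u+r^2)^{5/2}(1-u)^{3/2}$ gives
\begin{equation}\label{eq:T}
5T_2-2T_1+3r^2T_0=0,\qquad\text{so}\qquad Q=(1+5b)T_2+b(b+3r^2)T_0 .
\end{equation}
Integration by parts gives $T_0=\int_0^1u^{-3/2}(1-u)^{3/2}(u+r^2)^{1/2}du$. We have $0\le(u+r^2)^{1/2}-r\le u/(2r)$, and the Beta values $\mathrm B(-\frac12,\frac52)=-\frac{3\pi}2$, $\mathrm B(\frac12,\frac52)=\frac{3\pi}8$. Therefore
\begin{equation}\label{eq:Tbounds}
-\frac{3\pi r}2\le T_0\le\frac{3\pi}{16r}-\frac{3\pi r}2,\qquad
T_2\ge\int_0^1u(1-u)^{1/2}du=\frac4{15}.
\end{equation}

The function $F$ vanishes along the curve $a=-x(r)$, where $x>1$ is defined by
\[
x-\frac1x=\frac{2r}{1-r^2}.
\]
Let $r_1^2=2-\sqrt3$. As $r$ increases from $0$ to $r_1$, the number $b=-rx$ decreases from $0$ to $-1$. In particular $a\ne-1/r$ for $r<r_1$. For small $r$ we have $b=O(r)$ and $T_0=O(1/r)$, so $Q>0$ by \eqref{eq:T} and \eqref{eq:Tbounds}. At $r_1$ we have $Q=-4T_2+(1-3r_1^2)T_0<0$, because $\frac18<r_1^2<\frac13$. Hence the restriction of $Q$ to the curve, which is real analytic, has a zero $r_0\in(0,r_1)$ of odd order.

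We claim that $\partial Q/\partial b\ne0$ at this point. Otherwise $T_1=-bT_0$ and $T_2=b^2T_0$. Then $T_0\neq0$, and \eqref{eq:T} gives $5b^2+2b+3r^2=0$, that is, $r=2x/(5x^2+3)$. From $x>1$ we obtain successively
\[
r<\frac14,\qquad x-\frac1x<\frac8{15},\qquad x<\frac43,\qquad r>\frac15,\qquad |b|<\frac13 .
\]
So $T_0=T_2/b^2>12/5$, while \eqref{eq:Tbounds} gives $T_0<51\pi/80<12/5$. This proves the claim.

Near $(-x(r_0),r_0)$ we can therefore write $Q$ as $a-\alpha(r)$ times a non-vanishing function, where $\alpha$ is real analytic and real valued. The function $\alpha(r)+x(r)$ has a zero of odd order at $r_0$, and so does
\[
F(\alpha(r),r)=-(1-r^2)(\alpha+x)(\alpha-1/x).
\]
Thus $(-x(r_0),r_0)$ is an isolated zero of $(Q,F)$ in $\C\times\R$. Its index equals, up to sign, that of $(a-\alpha(r),F(\alpha(r),r))$, which is $\pm1$. We take for $\Lambda$ a small ball around it.
\end{proof}

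\begin{lem}\label{lem:allm}
There are admissible families of types $(1,m)$ and $(2,m)$ for every odd $m\ge5$.
\end{lem}

\begin{proof}
Write $m=5+2j$. Apply \eqref{eq:modify} to the families of Lemmas \ref{lem:mobius} and \ref{lem:klein}, with $f=1$ and, respectively,
\[
L=(1+i\varepsilon z)^j,\qquad L=(1+\varepsilon/z)^{\lceil j/2\rceil}(1+i\varepsilon z)^{\lfloor j/2\rfloor}.
\]
For small $\varepsilon>0$ the functions $L$ and $L^*$ have no common zero, and their zeros avoid those of $\omega$ and $\eta$. So (b) and (c) are preserved. In the first case the pole orders become $6+2j$. In the second case the orders over $z=0$ become $4+4\lceil j/2\rceil$ and $6+4\lfloor j/2\rfloor$, and the larger of these is $6+2j$. Finally, the periods over fixed cycles converge to the original ones as $\varepsilon\to0$, uniformly on $\Lambda$. So (d) is preserved.
\end{proof}

\section{Construction of a minimal surface from an admissible family}\label{sec:construction}

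In this section we fix an admissible family of type $(k_0,m)$ and an integer $n\ge0$, and we construct a minimal surface of genus $k_0+2n$ with one end of multiplicity $m$. There are four steps.
\begin{enumerate}
\item Describe a model with $n$ handles and its period problem. See \S\ref{subsec:model}.
\item Insert the model at $c$ and at $\sigma c$, and check that the new data have no branch points. See \S\ref{subsec:insert}.
\item Solve the period problems of the model and of the family simultaneously. See \S\ref{subsec:periods}.
\item Apply the construction to the families of \S\ref{sec:admissible}. See \S\ref{subsec:final}.
\end{enumerate}

\subsection{The model and its lengths}\label{subsec:model}

For $\ell=(\ell_1,\dots,\ell_{2n})\in\C^{2n}$ with all $\re\ell_j>0$, put $x_0=0$, $x_j=\ell_1+\dots+\ell_j$, and
\begin{equation}\label{eq:G}
G(w)=\frac{(w-x_1)(w-x_3)\cdots(w-x_{2n-1})}{(w-x_0)(w-x_2)\cdots(w-x_{2n})}.
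\end{equation}
Let $e_j$ be the segment from $x_{j-1}$ to $x_j$. For real $\ell$ the function $(-1)^{j-1}G$ is positive inside $e_j$, and we define
\[
A_j(\ell)=\int_{e_j}\big((-1)^{j-1}G\big)^{1/2}dw,\qquad
B_j(\ell)=\int_{e_j}\big((-1)^{j-1}G\big)^{-1/2}dw .
\]
These are the lengths of $e_j$ in the two flat metrics $|G|^{\pm1/2}|dw|$. The substitution $w=x_{j-1}+s\ell_j$ shows that $A=(A_j)$ and $B=(B_j)$ extend holomorphically to a neighbourhood $\mathcal U$ of $(0,\infty)^{2n}$ in $\{\re\ell_j>0\}$.

For real $\ell$, the equation $A=B$ is the period problem of the Chen--Gackstatter surface of genus $n$, which is solved in \cite{Sa,WW}. We need a stronger statement, in which $\ell$ is complex.

\begin{pro}\label{pro:lengths}
Let $n\ge1$. There is a bounded convex open set $\Omega\subset\C^{2n}$, with closure in $\mathcal U$, such that the map $\overline B-A$ has no zero on $\partial\Omega$ and has Brouwer degree $\pm1$ at $0$.
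\end{pro}

The proof is in the Appendix. For $n=0$ we let $\Omega$ be a point and $G=1/w$.

\subsection{Inserting the model}\label{subsec:insert}

For each $\lambda\in\Lambda$ choose a M\"obius coordinate $\zeta$ with $\zeta(c)=0$ and $\zeta(\sigma c)=\infty$. By Definition \ref{def:admissible}(b),
\[
R=\zeta\rho(\zeta),\qquad \theta=\zeta h(\zeta)\,d\zeta,
\]
where $\rho$ and $h$ are holomorphic and non-zero at $0$. After multiplying $\zeta$ by a constant we have
\[
|\rho(0)|=1,\qquad h(0)>0 .
\]
This determines $\zeta$ up to sign, so it can be chosen continuously on the ball $\Lambda$. Let $D=\{|\zeta|\le\varepsilon\}$, with $\varepsilon$ so small that, for all $\lambda$, the disc $D$ is disjoint from $\sigma D$ and contains no zero or pole of $\rho$ or $h$.

For $\ell$ in the closure of $\Omega$ and small $t>0$ put
\[
w=\zeta/t^2,\qquad L=1+t/\zeta,\qquad f=wG(w),
\]
and let $(R_t,\theta_t)$ be the pair \eqref{eq:modify}. We mark all the objects attached to it with the subscript $t$. As $t\to0$, the functions $L$ and $f$ tend to $1$ outside the interior of $D$, and $L^*$ and $f^*$ tend to $1$ outside the interior of $\sigma D$. These limits, and all those below, are uniform in $(\lambda,\ell)$.

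Over the complement of the two open discs, let $\sqrt f$ be the branch close to $1$. The formula
\[
g_t=g\,\frac{L\sqrt f}{(L\sqrt f)^*}
\]
identifies $\M_t$ with $\M$ there, compatibly with $I$ and $\iota$. The forms $\omega_t$, $\eta_t$, $\theta_t$ are $\omega$, $\eta$, $\theta$ multiplied by holomorphic functions tending to $1$. In particular the pole orders at $E$ are unchanged, and $\omega_t,\eta_t$ have no common zero on this part.

On $D$ we have
\begin{equation}\label{eq:inside}
R_t=(1+tw)^2G(w)\,\frac{\rho(\zeta)}{(L^2f)^*},\qquad
\theta_t=t^3(1+tw)\,h(\zeta)L^*\,dw .
\end{equation}
Over each point $w=x_j$ the covering $\M_t\to\CC$ is ramified, $g_t$ has a simple zero or pole, and the pull-back of $\theta_t$ has a simple zero. At the two points over $w=-1/t$, both $g_t$ and $\theta_t$ have a simple zero. There are no other zeros or poles over $D$. Hence $\omega_t$ and $\eta_t$ are holomorphic without common zeros over $D$, and by symmetry also over $\sigma D$.

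The new data thus satisfy (a) and (b) of Proposition \ref{pro:W}. The number of ramification points has increased by $4n$, so $\M_t$ has genus $k_0+2n-1$.

\subsection{The periods}\label{subsec:periods}

\begin{pro}\label{pro:periods}
For every sufficiently small $t>0$ there is $(\lambda,\ell)\in\Lambda\times\Omega$ such that $dX_t$ has no periods on $M_t$.
\end{pro}

\begin{proof}
Let $S$ be the part of $M_t$ over $D$. Since $D$ contains $2n+1$ ramification values, $S$ has genus $n$ and one boundary curve. Let $M'$ be the part of $M_t$ over the complement of the two open discs. The boundary curves of $S$ and $IS$ separate $M_t$, so the homology of $M_t$ is generated by cycles in $M'$, in $S$ and in $IS$. As $I^*dX_t=dX_t$, it is enough to treat $M'$ and $S$.

The surface $M$ is obtained from $M'$ by attaching two discs. The form $dX_t$ has zero period on the two boundary curves of $M'$, because they bound $S$ and $IS$. So its restriction to $M'$ determines a unique class in $H^1(M;\C\times\R)$. This class has the symmetries defining $V$, and we denote it by $\Pi_t(\lambda,\ell)\in V$. By \S\ref{subsec:insert}, it tends to $\Pi(\lambda)$ as $t\to0$.

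The segments $e_1,\dots,e_{2n}$ form a simple arc through all the ramification values in $D$. Hence the closed curves $\gamma_1,\dots,\gamma_{2n}$ lying over them generate $H_1(S)$. The form $\theta_t$ has no periods on $S$, since it is pulled back from a holomorphic form on $D$. Choose $\kappa=\sqrt{\rho(0)}$ continuously in $\lambda$. By \eqref{eq:inside}, on $\gamma_j$ we have
\[
g_t=\kappa\sqrt G\,(1+o(1)),\qquad \theta_t=t^3h(0)(1+o(1))\,dw .
\]
Since $|\kappa|=1$ and $h(0)$ is real, a suitable orientation of $\gamma_j$ gives
\[
\Psi_{t,j}(\lambda,\ell):=\frac1{2\,i^{\,j-1}\kappa\,h(0)\,t^3}\int_{\gamma_j}(\overline\eta_t-\omega_t)
=\overline{B_j(\ell)}-A_j(\ell)+o(1).
\]

The continuous maps $(\Pi_t,\Psi_t)$, from the closure of $\Lambda\times\Omega$ to $V\times\C^{2n}$, therefore converge uniformly to the product of the maps $\Pi$ and $\overline B-A$. By Definition \ref{def:admissible}(d) and Proposition \ref{pro:lengths}, this product has no zero on the boundary and has non-zero degree. So $(\Pi_t,\Psi_t)$ has a zero for all small $t$. At such a zero all the periods of $dX_t$ vanish.
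\end{proof}

\subsection{Proof of Theorem A}\label{subsec:final}

\begin{proof}
Write $k=k_0+2n$ with $k_0\in\{1,2\}$ and $n\ge0$. By Lemma \ref{lem:allm} there is an admissible family of type $(k_0,m)$. By \S\ref{subsec:insert} and Proposition \ref{pro:periods} we obtain data satisfying all the hypotheses of Proposition \ref{pro:W} on a surface of genus $k-1$. The set $E$ consists of two points exchanged by $I$, at which the larger pole order is $m+1$. The quotient by $I$ is a complete non-orientable minimal surface of genus $k$ with one end of multiplicity $m$. By \eqref{eq:JM} its total absolute curvature is $2\pi(k+m-1)$.
\end{proof}

\begin{rem}
The method does not reach $m=3$. An admissible family contains a non-flat branched minimal surface with density at least three at the image of $c$. By the monotonicity formula, its end has multiplicity greater than three.
\end{rem}

\section*{Appendix}

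This appendix contains the proof of Proposition \ref{pro:lengths}. We first compute the degree of $B-A$ for real $\ell$, by deforming the exponent $1/2$ to $1$, and then treat the imaginary directions. Degree arguments for real period problems of this kind also appear in \cite{Sa,An}.

Let $\ell\in(0,\infty)^{2n}$. For $\frac12\le p<1$ put
\[
\Phi_j(\ell,p)=(1-p)\int_{e_j}\big(|G|^{-p}-|G|^p\big)\,dw,\qquad j=1,\dots,2n,
\]
so that $B-A=2\Phi(\cdot,\frac12)$. The probability measures $(1-p)s^{-p}ds$ on $[0,1]$ tend to the point mass at $0$ as $p\to1$. Hence $\Phi$ extends continuously to $p=1$, with
\begin{equation}\label{eq:p1}
\Phi_j(\ell,1)=|\operatorname{Res}(1/G)|-|\operatorname{Res}G|,
\end{equation}
where each residue is taken at the endpoint of $e_j$ at which the function has a pole.

Because its poles and zeros alternate, a function of the form \eqref{eq:G} has positive residues, with sum $1$. So its derivative is negative on $\R$, and its modulus is strictly monotone on every real interval free of zeros and poles.

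A {\it block} is a set $S$ of consecutive points $x_j$. We call it even or odd according to its cardinality, and write $[S]$ for its convex hull. Let $K_S$ be the modulus of the function obtained from $G$ by deleting the factors that belong to $S$. If $S$ is even, the remaining points still alternate, so $K_S$ has the same monotonicity property.

\begin{lem}\label{lem:block}
Let $S$ be an even block of diameter $\delta$.
\begin{enumerate}[label=(\alph*)]
\item At real points at distance $y>0$ from $[S]$ we have $(|G|/K_S)^{\pm1}\le1+\delta/y$.
\item If $\Phi(\ell,p)=0$ and $p<1$, then $K_S$ takes the value $1$ on $[S]$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $S=\{s_1<\dots<s_{2q}\}$ and $J=[s_1,s_2]\cup\dots\cup[s_{2q-1},s_{2q}]$. Then $|G|/K_S$ is $|H|$ or $1/|H|$, where
\[
H(w)=\prod_{i=1}^q\frac{w-s_{2i-1}}{w-s_{2i}}=\exp\int_J\frac{ds}{w-s}.
\]
Replacing $J$ by $[S]$ in the integral gives (a).

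For $0<|\mu|<1$ the function $H^\mu$ is holomorphic off $J$. It equals $1+\mu|J|/w+\cdots$ at infinity, and its boundary values on $J$ from above and below are $|H|^\mu e^{\mp i\pi\mu}$. Integration around $J$ gives
\[
\int_J|H|^\mu dw=\frac{\pi\mu}{\sin\pi\mu}\,|J|,
\]
which is even in $\mu$. On the other hand, adding the equations $\Phi_j=0$ over the segments in $J$ gives $\int_J|G|^p=\int_J|G|^{-p}$. So $K_S$ can be neither greater than $1$ on all of $J$ nor smaller than $1$ on all of $J$. This proves (b).
\end{proof}

\begin{lem}\label{lem:compact}
The solutions $\ell$ of $\Phi(\ell,p)=0$, for $\frac12\le p<1$, lie in a compact subset of $(0,\infty)^{2n}$ independent of $p$.
\end{lem}

\begin{proof}
Take a sequence of solutions. We show that a subsequence converges in $(0,\infty)^{2n}$. Let $\tau=x_{2n}$, and divide $w$ by $\tau$, so that $x_0=0$ and $x_{2n}=1$. The equations are unchanged, and $G$ becomes $1/\tau$ times a function of the form \eqref{eq:G}. After passing to a subsequence, each $x_j$ converges. A {\it cluster} is a maximal block of points with a common limit. There are at least two clusters.

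Firstly, $\tau$ is bounded above and away from zero. Indeed, either some cluster is even, or the union of the first two clusters is even. Call this even block $S$. The other points stay away from $[S]$, so $\tau K_S$ is bounded above and away from zero on $[S]$, and Lemma \ref{lem:block}(b) gives the claim. We may thus assume that $G$ converges, away from the limit points, to a function $G_\infty$. Its poles and zeros are simple, lie at the limits of the odd clusters, and alternate as in \eqref{eq:G}.

Secondly, every odd cluster is a single point. Otherwise let $x$ be its last point and $S$ the rest of it. On $[S]$ the function $K_S$ is comparable to $|w-x|$ or to $|w-x|^{-1}$. So it tends uniformly to $0$ or to $\infty$, contrary to Lemma \ref{lem:block}(b).

Thirdly, there is no even cluster. By Lemma \ref{lem:block}(b), $|G_\infty|=1$ at the limit of any even cluster. By strict monotonicity, two even clusters cannot be adjacent. So an even cluster $S$, of diameter $\delta\to0$, would be joined by a segment $e=e_j$ to a cluster consisting of one point $x$. Let $(u,K)$ be $(|G|,K_S)$ if $x$ is a zero of $G$, and $(1/|G|,1/K_S)$ if it is a pole.

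The function $K$ vanishes at $x$, is monotone on $e\cup[S]$, and takes the value $1$ on $[S]$. Hence $K\le1$ on $e$. By Lemma \ref{lem:block}(a) we have $u\le1+\delta/y$ on $e$, where $y\le1$ is the distance to $[S]$. It follows that
\[
u^{-p}-u^p\ge2-2u^p\ge-2(\delta/y)^p\qquad\text{on }e .
\]
Since $x$ stays away from the other points, there are $C\ge1$ and $0<\varepsilon<1$, independent of the term of the sequence, such that $e$ is longer than $\varepsilon$ and $u\le C|w-x|\le\frac12$ for $|w-x|\le\varepsilon$. On this part of $e$ we have $u^{-p}-u^p\ge|w-x|^{-p}/(2C)$. Altogether,
\[
0=(1-p)\int_e(u^{-p}-u^p)\,dw\ \ge\ \frac{\varepsilon^{1-p}}{2C}-2\delta^p\ \ge\ \frac{\varepsilon}{2C}-2\sqrt\delta ,
\]
which is impossible as $\delta\to0$.

So all clusters are single points. Together with the bounds on $\tau$, this proves the lemma.
\end{proof}

The next lemma uses the classical argument of Stieltjes that turns conditions on the zeros of a polynomial into a differential equation.

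\begin{lem}\label{lem:hermite}
The map $\Phi(\cdot,1)$ has exactly one zero in $(0,\infty)^{2n}$, and its derivative there is invertible.
\end{lem}

\begin{proof}
Put $N=n+1$, and let $P$ be the denominator in \eqref{eq:G}. By \eqref{eq:p1}, the equation $\Phi(\ell,1)=0$ says that all the residues of $G$ and of $1/G$ at the points $x_j$ have the same modulus. Those of $G$ are positive with sum $1$, and those of $1/G$ are negative. So the equation says that they equal $1/N$ and $-1/N$ respectively.

The first condition means that $G=P'/(NP)$. The second then means that $P''+N^2P$ vanishes at the zeros of $P'$, that is,
\begin{equation}\label{eq:hermite}
P''-(Nw+\beta)P'+N^2P=0
\end{equation}
for some $\beta\in\R$. A translation of $w$ removes $\beta$. The only monic polynomial solution is then a rescaled Hermite polynomial of degree $N$, whose zeros are real and simple. This gives existence and uniqueness of $\ell$.

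Consider a variation of $\ell$ in the kernel of the derivative. The moduli of all the residues have the same derivative, which is zero because the residues of $G$ have sum $1$. So $G=P'/(NP)$ and \eqref{eq:hermite} hold to first order, and
\[
\dot P''-(Nw+\beta)\dot P'+N^2\dot P=\dot\beta P',\qquad \deg\dot P<N .
\]
On polynomials of degree less than $N$, the operator on the left is triangular with diagonal entries $N(N-i)\ne0$. Differentiating \eqref{eq:hermite} shows that it maps $P'$ to $NP'$. Hence $\dot P$ is a multiple of $P'$. Since $x_0=0$ is fixed, $\dot P(0)=0$, while $P'(0)\ne0$. So $\dot P=0$, then $\dot G=0$, and the variation is zero.
\end{proof}

For the imaginary directions we use a Jacobi field on a region bounded by symmetry curves, in the spirit of Montiel and Ros \cite{MR}.

\begin{lem}\label{lem:jacobi}
The derivative of $A+B$ is invertible at every $\ell\in(0,\infty)^{2n}$.
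\end{lem}

\begin{proof}
Let $v\in\R^{2n}$ be in the kernel, and move $\ell$ with velocity $iv$. Then the derivative of $\overline B-A$ is zero. On the curve $g^2=G(w)$ we have $\dot g=\varphi g$, where $\varphi$ is a rational function of $w$. It is purely imaginary on $\R$, vanishes at $\infty$, and has at most simple poles, at $x_1,\dots,x_{2n}$. We must show that $\varphi=0$.

The forms $\varphi\,dw/g$ and $\varphi g\,dw$ are odd under $g\mapsto-g$. Their poles lie at the ramification points, including the one over $\infty$, so they have no residues. The periods of $\overline{dw/g}-g\,dw$ over a homology basis are constant multiples of the numbers $\overline B_j-A_j$. Differentiating, we see that
\[
\overline{\varphi\,dw/g}+\varphi g\,dw
\]
has no periods. Let $Y$ be its odd primitive. Near a ramification point $Y=\overline{Y_1}+Y_2$, where $Y_1$ and $Y_2$ are the odd local primitives of $\varphi\,dw/g$ and $\varphi g\,dw$. Termwise integration shows that $gY_1$ and $Y_2/g$ are holomorphic functions of $w$ near the corresponding point $x_j$ or $\infty$, and that they are purely imaginary on $\R$.

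Now restrict to the upper half-plane. There $\im G<0$, so we may take the branch of $g$ with values in the fourth quadrant. Put
\[
u=\frac{\re(\overline gY)}{1+|g|^2},\qquad
\nu=\frac{\re g-\im g}{1+|g|^2}\ \ge\ \frac{|g|}{1+|g|^2}.
\]
Up to sign and a translation, $(Y,0)$ is the variation field of the minimal immersions of the half-plane with data $(ge^{s\varphi},dw)$, $s\in\R$. So $u$, which is half its normal component, is a Jacobi field. The function $\nu$ is a linear function of the normal, hence also a Jacobi field. It follows that $\operatorname{div}(\nu^2\nabla(u/\nu))=0$.

Near the points $x_j$ and $\infty$ we have
\[
u=\frac{\re(gY_1)+|g|^2\re(Y_2/g)}{1+|g|^2}.
\]
So $u$ vanishes on $\R$ near these points, and by analyticity on all of $\R\setminus\{x_0,\dots,x_{2n}\}$, where $\nu>0$. Near $x_j$ the same formula gives $u=O(|w-x_j|)$, while $\nu$ is at least a positive constant times $|w-x_j|^{1/2}$. The same estimates hold at infinity with $1/w$ in place of $w-x_j$. Thus $u/\nu$ tends to $0$ on the whole boundary, and $u\equiv0$ by the maximum principle.

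Continue $Y_1$ and $Y_2$ holomorphically to the half-plane. Then $\re(gY_1+\overline gY_2)=0$, and taking the Laplacian gives $\re(\overline{g'}\,Y_2')=0$. So the meromorphic function $Y_2'/g'=\varphi g/g'$ has purely imaginary values and is constant. Since $g'/g$ has a pole at $x_0$ and $\varphi$ does not, the constant is zero. Hence $\varphi=0$ and $v=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:lengths}]
By Lemmas \ref{lem:compact} and \ref{lem:hermite}, some box $\Omega_0=(1/C,C)^{2n}$ contains the zeros of $\Phi(\cdot,p)$ for all $\frac12\le p\le1$. By homotopy invariance and Lemma \ref{lem:hermite}, the map $B-A=2\Phi(\cdot,\frac12)$ has degree $\pm1$ on $\Omega_0$.

Write $\ell=\xi+iv$ with $\xi,v\in\R^{2n}$, and let $\Omega=\{\xi\in\Omega_0,\ |v|<\varepsilon\}$. Then
\[
\overline{B(\ell)}-A(\ell)=(B-A)(\xi)-i\,(A+B)'(\xi)\,v+O(|v|^2).
\]
By Lemma \ref{lem:jacobi}, the sum of the first two terms has norm at least a fixed positive multiple of $\varepsilon$ on $\partial\Omega$. For small $\varepsilon$ the error term therefore neither creates zeros on $\partial\Omega$ nor changes the degree. Since the box is convex, we can deform $(A+B)'(\xi)$ through invertible matrices to its value at a fixed point. The resulting map is the product of $B-A$ with a linear isomorphism, and its degree is $\pm1$.
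\end{proof}

\end{document}
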